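\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\adv}{\operatorname{adv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Tre}{\mathsf{Tre}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Base}{\mathsf{Base}}

\title{The Seed Length of Reconstructive Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
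It is open whether an explicit extractor can combine polynomially small error $\eps$, seed length $O(\log(n/\eps))$, and sublinear entropy loss. We show that the answer is no for \emph{reconstructive} extractors, also known as black-box pseudorandom generators. These are the extractors that, like Trevisan's, come with an algorithm recovering the input from a distinguisher and a short advice string.

Suppose the output has $m\le n/2$ bits, the advice has $(1+\gamma)m$ bits, and the reconstruction makes at most $2^{\gamma m}$ queries, which may be adaptive and quantum. For $\gamma\ge m^{-1/2}$ and $n/\eps\le\poly(m)$, we prove that the seed has length $\Omega(t\log(t/\eps))$ with $t=\log(1/\gamma)$, once $\gamma$ is below an absolute constant. Thus advice $m+m^{0.99}$ requires $\Omega(\log^2m)$ seed bits at error $1/m$, and $\Omega(\log m\log\log m)$ seed bits even at error $1/2$. The bound makes no assumption on the structure of the extractor.

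We also give an explicit construction with polynomial-time reconstruction. For $n=O(m)$ and inverse-polynomial error, its seed length is $O(\log^2(1/\gamma)\log n)$, improving the $O(\log(1/\gamma)\log^2n)$ of Raz, Reingold, and Vadhan. In this regime, a reconstructive extractor can therefore have a logarithmic seed if and only if it gives up a constant fraction of the entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

A $(k,\eps)$-extractor~\cite{NZ96} is a function $G\colon\bits^n\times\bits^d\to\bits^m$ whose output is $\eps$-close to uniform whenever its first argument has min-entropy $k$ and its second argument, the seed, is uniform and independent. A random function achieves $d=O(\log(n/\eps))$ with entropy loss $k-m=O(\log(1/\eps))$~\cite{RT00}. Guruswami, Umans, and Vadhan~\cite{GUV09} match this seed length explicitly for every error, but lose a constant fraction of $k$. The loss can be made $o(k)$ when $\eps\ge2^{-(\log n)^\beta}$ for a constant $\beta<1$~\cite{DKSS13,TU12}. Doing so at lower error is an open problem, recently emphasized by Doron and Ribeiro~\cite{DR24}.

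One of the main methods for building extractors is due to Trevisan~\cite{Tre01}. One gives a \emph{reconstruction} algorithm, which recovers $x$ from $a$ bits of advice and a few queries to any test distinguishing $G(x,U_d)$ from uniform. This proves that $G$ is an extractor for min-entropy about $a$, so $a-m$ plays the role of the entropy loss.

Reconstruction gives more than extraction. It lets $G$ turn computational hardness into pseudorandomness~\cite{NW94,STV01,HLR07}, and it underlies results in time-bounded Kolmogorov complexity, where $d$ and $a-m$ appear as additive error terms~\cite{BLM05,Hir23}. The same argument is the basis of the quantum security of Trevisan's extractor~\cite{DPVR12}, which explains the interest in fast implementations of it~\cite{DR24}.

Known reconstructive extractors have worse parameters than those of~\cite{GUV09}. The constructions with logarithmic seeds~\cite{Tre01,SU05} use advice polynomially longer than $m$. For advice $(1+\gamma)m$, Raz, Reingold, and Vadhan~\cite{RRV02} obtain seed length $O(\log^2(n/\eps)\log(1/\gamma))$. This leads to the following question.
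\begin{quote}\em
Can a reconstructive extractor have seed length $O(\log(n/\eps))$ and output nearly all of the entropy?
\end{quote}

\subsection{Our Contributions}

Call $G$ \emph{$(a,Q,\eps)$-reconstructive} if some $Q$-query algorithm, given any test that distinguishes $G(x,U_d)$ from uniform with advantage $\eps$, outputs $x$ with probability at least $2^{-a}$. An algorithm that takes advice fits this definition by guessing it.

\paragraph{A superlogarithmic lower bound.}
Our main result is a tradeoff that holds for every function $G$.

\begin{mainthm}\label{thm:lower}
Let $G\colon\bits^n\times\bits^d\to\bits^m$ be $(a,Q,\eps)$-reconstructive, with $m<n$, $Q\ge1$, and $\eps\le1/2$. Put
\[
\lambda=\left\lceil\max\{a-m,0\}+d+\log\frac{8nQ}{\eps}\right\rceil,
\qquad
t=\left\lfloor\log_{128}\frac{\min\{m,n-m\}}{20\lambda}\right\rfloor .
\]
If $t\ge1$, then
\[
d>t\log\frac{t}{8\eps}.
\]
This holds even if the reconstruction is a computationally unbounded quantum algorithm.
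\end{mainthm}

\begin{maincor}\label{cor:lower}
Consider a family of $(a,Q,\eps)$-reconstructive functions with $n\ge2m$, $\eps\le1/2$, and $m\to\infty$. Let $c>0$ be a constant.
\begin{enumerate}
\item If $\eps\le n^{-c}$, $\log(n/\eps)=o(m)$, $d=O(\log(n/\eps))$, and $Q=2^{o(m)}$, then $a\ge(1+\Omega(1))m$.
\item If $a-m$, $\log Q$, and $\log(n/\eps)$ are all at most $m^{1-c}$, then $d=\Omega\big(\log m\cdot\log\frac{\log m}{\eps}\big)$.
\end{enumerate}
\end{maincor}

The first item gives a negative answer, for reconstructive extractors, to the problem highlighted in~\cite{DR24}. The second shows that reconstruction cannot reach the parameters of a random extractor even at constant error. We are not aware of an earlier bound of the form $\omega(\log(n/\eps))$ that applies to all reconstructive extractors.

\paragraph{Logarithmic seeds with linear loss.}
Our second result shows that a linear loss is also sufficient when the input length is linear in the output length.

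\begin{mainthm}\label{thm:upper}
There is a constant $C$ such that, for all $\eps\le1/2$ and $C\log^4(n/\eps)\le L\le m\le n$, there is an explicit strongly $(m+L,\poly(n/\eps),\eps)$-reconstructive function $G\colon\bits^n\times\bits^d\to\bits^m$ with
\[
d=O\left(\log\frac{2m}{L}\cdot\log\frac{2n}{L}\cdot\frac{\log^2(n/\eps)}{\log L}\right).
\]
Its reconstruction is classical and runs in time $\poly(n/\eps)$.
\end{mainthm}

This improves on~\cite{RRV02} whenever $L=n^{1-o(1)}$. Together, the two theorems determine the dependence on $\gamma$ up to a square.

\begin{maincor}\label{cor:both}
Let $2m\le n=O(m)$ and $\eps=n^{-\Theta(1)}$. Let $m^{-1/2}\le\gamma\le\gamma_0$ for a small enough constant $\gamma_0$, and let $Q$ lie between a large enough polynomial in $n$ and $2^{\gamma m}$. The least seed length $d^*$ of a $((1+\gamma)m,Q,\eps)$-reconstructive function satisfies
\[
\Omega\big(\log(1/\gamma)\log n\big)\le d^*\le O\big(\log^2(1/\gamma)\log n\big).
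\]
\end{maincor}

\paragraph{What remains open.}
We do not solve the low-error problem for general extractors. Every extractor is reconstructive with $Q=2^m$, and for that value Theorem~\ref{thm:lower} says nothing. In particular, it does not constrain arguments that use the whole test, such as the interpolation in~\cite{GUV09,DKSS13}. It does show that for any solution with $n\ge 2m$, a reconstruction witnessing the sublinear loss must make $2^{\Omega(m)}$ queries.

\subsection{Other Related Work}

The bounds of Radhakrishnan and Ta-Shma~\cite{RT00} apply to reconstructive extractors, but they are tight for general extractors and so cannot exceed $O(\log(n/\eps))$. The lower bounds on designs in~\cite{RRV02} limit one analysis of the Nisan--Wigderson generator. Shaltiel and Viola~\cite{SV23} study a different limitation of black-box generators, which concerns the hardness needed for very fast derandomization.

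The new feature of Theorem~\ref{thm:upper} is the reconstruction. Extractors with logarithmic seed and any constant-fraction loss are known from~\cite{GUV09}. Cheng and Wu~\cite{CW26} obtain quantum-proof ones at constant entropy rate, also by starting from a Trevisan-type extractor and shortening its seed.

Several of our tools are adapted from earlier work. Our metric on seeds is a version of information distance~\cite{BGLVZ98}. The packing lemma uses random orderings and radii as in~\cite{CKR05}, and a telescoping product of volume ratios as in~\cite{FRT04,MN07,NT12}. The query bound applies the hybrid method of~\cite{BBBV97} twice. On the construction side, generating one extractor's seed from the source goes back to~\cite{NZ96,NT99}, and geometrically decreasing output blocks come from~\cite{WZ99,RRV02}.

\subsection{Technical Overview}

\paragraph{Planting balls.}
Suppose a test accepts only some of the outputs $G(x,y)$. Finding one of them should cost the reconstruction $m$ bits of guessing, which is nearly its whole budget. It can find a second one only if that output is almost determined by the first. We therefore measure the distance between two seeds by the number of bits needed to describe one output given the other. Planting the outputs of well-separated seeds gives a test that is useless for reconstruction.

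Such a set of seeds may be too small to give advantage $\eps$. So we plant whole balls. For a ball of radius $r$ around a seed $c$, the test accepts a list of about $2^r$ strings, which depends on $x$ only through $G(x,c)$ and contains the output of every seed in the ball. Hitting this list costs about $m-r$ bits. Hitting the lists of two balls costs about
\[
m+\dist(c,c')-r-r'
\]
bits. If the balls are disjoint with a margin of order $\lambda$, the reconstruction cannot afford two hits, and a single hit does not determine $x$.

\paragraph{Packing at many scales.}
There are $t$ geometrically spaced radii available, and only $2^d$ seeds. Around any seed, balls therefore grow by a factor of at most $2^{d/t}$ per scale, in geometric mean. We use this to cover about a $2^{-d/t}$ fraction of the seeds per scale. Small balls can be placed very near large ones, because the margin does not grow with the radii. As a result the contributions of the scales add up, to about $\min\{1,t2^{-d/t}\}$. This quantity must be $O(\eps)$, which is the theorem. The factor $t$ is responsible for the $\log\log m$ at constant error.

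\paragraph{The construction.}
We halve the input repeatedly, obtaining $w_1=x,w_2,\dots,w_h$, where $w_{j+1}$ is a random point on a line determined by the two halves of $w_j$. We apply a long-seed Trevisan generator to each $w_j$ and XOR the results. The long seeds are generated from $x$ by a short-seed Trevisan generator.

If the test still works when the long seeds are uniform, we recover $x$ directly. Otherwise it notices the replacement of some $j$-th seed. We then recover $w_j$, either directly or from two points on its line. Knowing $w_j$ turns the test into a distinguisher for the short-seed generator, which reveals $x$. Since this happens at only one level, the advice exceeds the output length by a constant factor, independent of $h$. Concatenating blocks of decreasing length reduces this factor to $1+\gamma$.

\subsection{Future Work}

\begin{itemize}
\item Close the gap between $\log(1/\gamma)$ and $\log^2(1/\gamma)$ in Corollary~\ref{cor:both}, and the larger gap at constant error.
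\item Decide whether advice $O(m)$, polynomially many queries, and seed length $O(\log n)$ are compatible when $n=m^2$.
\end{itemize}

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$ unless indicated. We write $U_d$ for a uniform $d$-bit string and $\oplus$ for bitwise XOR. A \emph{test} is a set $T\subseteq\bits^m$, and its advantage against a random variable $Z$ is
\[
\adv(T,Z)=\Pr[Z\in T]-|T|/2^m .
\]
In a metric space, $\Ball(v,r)$ is the closed ball of radius $r$ around $v$. A function is \emph{explicit} if it is computable in time polynomial in the length of its arguments.

\subsection{Reconstructive Extractors}

\begin{definition}
A function $G\colon\bits^n\times\bits^d\to\bits^m$ is \emph{$(a,Q,\eps)$-reconstructive} if there is a randomized algorithm $R$ making at most $Q$ membership queries such that, for all $x$ and $T$,
\[
|\adv(T,G(x,U_d))|\ge\eps\quad\Longrightarrow\quad\Pr[R^T=x]\ge2^{-a}.
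\]
It is \emph{strongly} reconstructive if $(x,y)\mapsto(y,G(x,y))$ is reconstructive with the same parameters.
\end{definition}

A strongly reconstructive function is reconstructive. For fixed $T$, at most $2^a$ inputs satisfy the hypothesis, so $G$ is an $(a+\log(1/\eps),2\eps)$-extractor. An algorithm that succeeds with probability $1/2$ given $a-1$ bits of advice yields such an $R$, even if the advice depends on its coins.

We say that a procedure recovers a string \emph{at cost $b$} if it outputs the string with probability at least $2^{-b}$. Guessing $b$ bits costs $b$, and costs add when procedures are run in sequence with fresh coins.

\subsection{Model of Computation}

For the lower bound we allow quantum queries. A query to a set $B$ applies $|z,b\rangle\mapsto|z,b\oplus1_B(z)\rangle$. This operator equals $I-2P_B$, where
\[
P_B=\sum_{z\in B}|z\rangle\langle z|\otimes|-\rangle\langle-|\otimes I .
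\]
An algorithm alternates queries with fixed unitaries and ends with a projective measurement $\{M_x\}$. A classical randomized algorithm is a mixture of such algorithms, so upper bounds on average success probability apply to it as well.

\subsection{Trevisan's Generator}

\begin{lemma}[\cite{Tre01,RRV02}]\label{lem:tre}
Let $\rho\ge2$, $\delta\le1/2$, and $\ell=\lceil\log(n\mu/\delta)\rceil$. There is an explicit strongly $(a,Q,\delta)$-reconstructive function $\Tre\colon\bits^n\times\bits^d\to\bits^\mu$ with
\[
d=O(\ell\lceil\ell/\log\rho\rceil),\qquad a\le(\rho+1)\mu+d+O(\ell),
\]
whose reconstruction runs in time $\poly(n,\mu,\rho,1/\delta)$.
\end{lemma}

\begin{proof}
We recall the argument in order to account for the advice. Take an explicit binary code $\Enc$ of length $2^{\ell'}$, with $\ell'=O(\ell)$, that is list decodable from agreement $1/2+\delta/\mu$ in time $2^{O(\ell)}$~\cite{STV01}. By~\cite{RRV02}, there are explicit sets $S_1,\dots,S_\mu\subseteq\{1,\dots,d\}$ of size $\ell'$, with $d=\ell'\lceil\ell'/\ln\rho\rceil$, such that $\sum_{j<i}2^{|S_i\cap S_j|}\le\rho\mu$ for all $i$. The $i$-th output bit is $\Enc(x)$ at position $y|_{S_i}$.

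By the hybrid argument, a test with advantage $\pm\delta$ predicts some bit $i$ from the seed and the earlier bits with probability at least $1/2+\delta/\mu$. This holds after fixing the seed outside $S_i$, at most $\mu$ output positions, and a sign. As functions of $y|_{S_i}$, the earlier bits have truth tables of total length at most $\rho\mu$. Guess all of these data, evaluate the predictor everywhere, list decode, and output a random element of the list.
\end{proof}

\section{Additional Building Blocks}

\subsection{A Metric on Seeds}\label{sec:metric}

Fix $G$ and $\lambda$ as in Theorem~\ref{thm:lower}, and put $D=2^d$. We will often use that $2^\lambda\ge8nDQ/\eps$, and in particular that $\lambda\ge5$. For $X$ uniform on $\bits^n$, define
\[
p_y(z)=\Pr[G(X,y)=z],\qquad p_{yy'}(z,z')=\Pr[G(X,y)=z,\ G(X,y')=z'].
\]
Let $H$ be the set of \emph{heavy} strings, those $z$ with $p_y(z)>2^{\lambda-m}$ for some $y$. Then
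\begin{equation}\label{eq:heavy}
|H|/2^m\le D2^{-\lambda}\le\eps/8 .
\end{equation}
For an input $x$, let $V_x=\{y:G(x,y)\notin H\}$. For distinct $y,y'\in V_x$ put
\[
\dist_x(y,y')=\log\frac1{p_{yy'}(G(x,y),G(x,y'))}-m+4\lambda,
\]
and put $\dist_x(y,y)=0$. Call $x$ \emph{typical} if $\dist_x$ is a metric on $V_x$.

\begin{lemma}\label{lem:metric}
At least half of all inputs are typical.
\end{lemma}

\begin{proof}
Symmetry is clear. Distinct points are at distance at least $3\lambda$, because $p_{yy'}(z,z')\le p_y(z)\le2^{\lambda-m}$ for $z\notin H$.

Fix seeds $y,y',y''$. The function
\[
q(z,z',z'')=\frac{p_{yy'}(z,z')\,p_{y'y''}(z',z'')}{p_{y'}(z')},
\]
taken to be $0$ when $p_{y'}(z')=0$, sums to $1$. Hence the triples of outputs whose true probability is below $q/(2D^3)$ have total probability at most $1/(2D^3)$. By a union bound, at least half of all $x$ avoid this event for every triple of seeds.

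Take such an $x$ and distinct $y,y',y''\in V_x$, and evaluate all probabilities at the outputs of $x$. The probability of a pair is at least that of a triple extending it, so
\[
p_{yy''}\ge\frac{p_{yy'}\,p_{y'y''}}{2D^3p_{y'}}\ge2^{m-4\lambda}p_{yy'}\,p_{y'y''}.
\]
Taking logarithms gives $\dist_x(y,y'')\le\dist_x(y,y')+\dist_x(y',y'')$.
\end{proof}

For a seed $c$, an integer $r\ge0$, and a string $z\notin H$, define the list
\[
B(c,r,z)=\{z\}\cup\{z'\notin H:\ p_{cy}(z,z')\ge2^{-m-r}\text{ for some }y\}.
\]

\begin{lemma}\label{lem:lists}
The lists have the following properties.
\begin{enumerate}
\item If $c,y\in V_x$ and $\dist_x(c,y)\le r$, then $G(x,y)\in B(c,r,G(x,c))$.
\item $|B(c,r,z)|\le2^{r+2\lambda}$.
\item For all $c$, $r$, and vectors $\phi$, we have $\sum_{z\notin H}\|P_{B(c,r,z)}\phi\|^2\le2^{r+2\lambda}\|\phi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the definitions. For the second, $\sum_{z'}p_{cy}(z,z')=p_c(z)\le2^{\lambda-m}$, so each $y$ contributes at most $2^{r+\lambda}$ strings. The total is at most $1+D2^{r+\lambda}\le2^{r+2\lambda}$.

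Similarly, $\sum_zp_{cy}(z,z')=p_y(z')\le2^{\lambda-m}$ for $z'\notin H$. So for fixed $c$ and $r$, each string belongs to at most $2^{r+2\lambda}$ lists. This gives the third item, since the projections for different strings are orthogonal.
\end{proof}

\subsection{Packing Balls of Many Sizes}

\begin{lemma}\label{lem:pack}
Let $(V,\dist)$ be a metric space with at most $D$ points, and let $g,t\ge1$ be integers. There are a set of centers $\mathcal C\subseteq V$ and integer radii $0\le r_c<2g\cdot128^{t-1}$ such that:
\begin{enumerate}
\item $\dist(c,c')\ge r_c+r_{c'}+g$ for all distinct $c,c'\in\mathcal C$;
\item the balls $\Ball(c,r_c)$ cover at least a $0.9\,(1-\exp(-tD^{-1/t}/2))$ fraction of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_j=g\cdot128^j$. Independently for each level $j=0,\dots,t-1$, choose a uniform ordering of $V$, a uniform integer $r_j\in[\rho_j,2\rho_j)$, and a fair coin. If the coin is heads, the \emph{candidates} of level $j$ are the points $c$ that come first in $\Ball(c,10\rho_j)$. If it is tails, the level has no candidates.

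Keep a level-$j$ candidate $c$, with radius $r_j$, if $\dist(c,c')\ge r_j+r_i+g$ for every candidate $c'$ of every level $i>j$. Two candidates of the same level $j$ are at distance more than $10\rho_j\ge2r_j+g$. So the kept candidates are distinct points and satisfy the first item.

Fix $v\in V$, and let $\pi_j\le1/2$ be the probability that some level-$j$ candidate is within distance $r_j$ of $v$. This event occurs if the coin is heads and the first point of $\Ball(v,11\rho_j)$ lies in $\Ball(v,\rho_j)$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:sum}
\sum_{j<t}\pi_j\ge\frac12\sum_{j<t}\frac{|\Ball(v,\rho_j)|}{|\Ball(v,\rho_{j+1})|}
\ge\frac t2\left(\frac{|\Ball(v,\rho_0)|}{|\Ball(v,\rho_t)|}\right)^{1/t}\ge\frac t2D^{-1/t}.
\end{equation}

For $i>j$, say that level $i$ \emph{obstructs} level $j$ if it has a candidate at distance less than $r_i+5\rho_j$ from $v$. The distance $\Delta$ from $v$ to the nearest level-$i$ candidate is independent of $r_i$, and at most $5\rho_j$ integers $r_i$ satisfy $r_i<\Delta<r_i+5\rho_j$. So level $i$ obstructs level $j$ with probability at most $\pi_i+5\cdot128^{j-i}$.

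Let $A_j$ be the event that some level-$j$ candidate $c$ is within distance $r_j$ of $v$ and no higher level obstructs level $j$. On this event, every candidate $c'$ of a level $i>j$ satisfies
\[
\dist(c,c')\ge r_i+5\rho_j-r_j\ge r_i+r_j+g .
\]
Hence $c$ is kept and $v$ is covered. By independence of the levels, and since $\pi_i\le1/2$,
\[
\Pr[A_j]\ge\pi_j\prod_{i>j}(1-\pi_i)(1-10\cdot128^{j-i})\ge0.9\,\pi_j\prod_{i>j}(1-\pi_i).
\]
The events $A_j$ are disjoint, so $v$ is covered with probability at least $0.9\,(1-\prod_j(1-\pi_j))$. Apply~\eqref{eq:sum}, average over $v$, and fix the random choices.
\end{proof}

\section{A Lower Bound on the Seed Length}

We now prove Theorem~\ref{thm:lower}, using the notation of Section~\ref{sec:metric}. Suppose that $t\ge1$ and $d\le t\log(t/(8\eps))$, so that
\begin{equation}\label{eq:short}
tD^{-1/t}\ge8\eps .
\end{equation}

\subsection{Building the Test}

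For each typical $x$, apply Lemma~\ref{lem:pack} to $(V_x,\dist_x)$ with $g=20\lambda$. Put $W=\min\{m,n-m\}$. By the definition of $t$, we have $W\ge2560\lambda$, and all radii are less than $r_*=W/64$. In particular,
\begin{equation}\label{eq:radii}
r_*+20\lambda\le m\qquad\text{and}\qquad r_*+20\lambda\le n-m .
\end{equation}
If $c$ is a center for $x$, give it the \emph{label} $\beta_x(c)=(r_c,G(x,c))$ and the list $B^x_c=B(c,r_c,G(x,c))$. For all other seeds put $B^x_c=\emptyset$. The test is
\[
T_x=H\cup\bigcup_cB^x_c .
\]

\begin{lemma}\label{lem:adv}
For every typical $x$, we have $\adv(T_x,G(x,U_d))\ge\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:heavy}, \eqref{eq:radii}, and Lemma~\ref{lem:lists}, the density of $T_x$ is at most $\eps/8+D2^{r_*+2\lambda-m}\le\eps/4$. The test contains $G(x,y)$ for every $y\notin V_x$, and for every $y\in V_x$ covered by a ball. By Lemma~\ref{lem:pack} and~\eqref{eq:short}, these seeds form at least a $0.9(1-e^{-4\eps})$ fraction. By concavity, this is at least $3\eps/2$ for $\eps\le1/2$.
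\end{proof}

\subsection{The Test Does Not Reveal the Input}

\begin{lemma}\label{lem:hide}
For every quantum algorithm $R$ making $Q$ queries,
\[
2^{-n}\sum_{x\text{ typical}}\Pr[R^{T_x}=x]\le2^{-m-5\lambda}.
\]
\end{lemma}

\begin{proof}
The set $H$ does not depend on $x$. So a query to $T_x$ can be simulated by querying each of the $D$ sets $B_c^x$, taking the OR with membership in $H$, and uncomputing. We obtain an algorithm with $N=2DQ\le2^\lambda$ queries, in which query $s$ goes to $B^x_{c_s}$ for a fixed seed $c_s$. Write $P^x_s$ for the projection associated with this set. The final state is
\[
\Psi_x=A_N(I-2P^x_N)\cdots A_1(I-2P^x_1)A_0|0\rangle,
\]
where the unitaries $A_s$ do not depend on $x$. Let $K^x_s$ be the product of all operators applied after query $s$.

\paragraph{Expanding by the first two hits.}
Let $\psi_s=A_{s-1}\cdots A_0|0\rangle$ for $1\le s\le N+1$. These are the states of the run in which all lists are empty. Telescoping gives
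\[
\Psi_x=\psi_{N+1}-2\sum_{s}K^x_sP^x_s\psi_s .
\]

For a query $s$ and a possible label $\beta=(r,z)$, put $B=B(c_s,r,z)$. Start from the vector $P_B\psi_s$ just after query $s$, and continue the algorithm with list $B$ for the seed $c_s$ and empty lists for all other seeds. Let $\phi_{s,\beta,u}$ be the vector just before query $u>s$, with $u=N+1$ denoting the end. These vectors do not depend on $x$, and each has norm $\|P_B\psi_s\|$. By Lemma~\ref{lem:lists},
\begin{equation}\label{eq:mass}
\sum_{z\notin H}\|\phi_{s,(r,z),u}\|^2\le2^{r+2\lambda}.
\end{equation}
If $c_s$ is a center for $x$, a second telescoping gives
\[
K^x_sP^x_s\psi_s=\phi_{s,\beta_x(c_s),N+1}-2\sum_{u>s:\ c_u\ne c_s}K^x_uP^x_u\,\phi_{s,\beta_x(c_s),u}.
\]
Therefore
\begin{equation}\label{eq:expand}
\|M_x\Psi_x\|\le\|M_x\psi_{N+1}\|+2\sum_s\|M_x\phi_{s,\beta_x(c_s),N+1}\|
+4\sum_{s<u:\ c_s\ne c_u}\|P^x_u\phi_{s,\beta_x(c_s),u}\|,
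\end{equation}
where a term is zero if a seed it involves is not a center for $x$. For each norm on the right, we show that $2^{-n}$ times the sum of its squares over typical $x$ is at most $2^{-m-10\lambda}$.

\paragraph{At most one hit.}
We have $\sum_x\|M_x\psi_{N+1}\|^2\le1$. For fixed $s$, grouping the inputs by label and using~\eqref{eq:mass} gives
\[
\sum_x\|M_x\phi_{s,\beta_x(c_s),N+1}\|^2\le\sum_\beta\|\phi_{s,\beta,N+1}\|^2\le2^{r_*+2\lambda+1}.
\]
By~\eqref{eq:radii}, both sums are at most $2^{n-m-10\lambda}$.

\paragraph{Two hits.}
Fix $s<u$ such that $c=c_s$ and $c'=c_u$ are distinct. Group the typical inputs for which both are centers by their labels $(r,z)$ and $(r',z')$. If $x$ lies in a group, then $\dist_x(c,c')\ge r+r'+20\lambda$. So that group has density at most
\[
p_{cc'}(z,z')\le2^{-m-r-r'-16\lambda}
\]
in $\bits^n$. By Lemma~\ref{lem:lists} and~\eqref{eq:mass}, the groups with radii $r,r'$ together contribute at most
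\[
2^{-m-r-r'-16\lambda}\sum_{z,z'\notin H}\|P_{B(c',r',z')}\phi_{s,(r,z),u}\|^2\le2^{-m-12\lambda}.
\]
There are at most $n^2\le2^{2\lambda}$ pairs of radii, so the total is at most $2^{-m-10\lambda}$.

\medskip
The right side of~\eqref{eq:expand} has at most $N^2$ terms, with coefficients at most $4$. By Cauchy--Schwarz, the quantity in the lemma is at most $16N^4\cdot2^{-m-10\lambda}\le2^{-m-5\lambda}$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $R$ be the reconstruction for $G$. By Lemmas~\ref{lem:metric} and~\ref{lem:adv}, the quantity in Lemma~\ref{lem:hide} is at least $2^{-a-1}\ge2^{-m-\lambda-1}$. This contradicts that lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Here $\min\{m,n-m\}=m$. In the first item, $d=O(\log(1/\eps))$. If $t\ge8$, the theorem gives $d>t\log(1/\eps)$, so $t$ is bounded above by a constant. Hence $\lambda=\Omega(m)$. Since $d+\log(8nQ/\eps)=o(m)$, we get $a-m=\Omega(m)$.

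In the second item, the conclusion is immediate if $d\ge m^{1-c/2}$. Otherwise $\lambda=O(m^{1-c/2})$, so $t=\Omega(\log m)$ and the theorem applies.
\end{proof}

\section{A Reconstructive Extractor with a Short Seed}

\subsection{Constant Advice Overhead}

\begin{lemma}\label{lem:base}
Let $\mu\le n$, $2\le\rho\le n$, $\delta\le1/2$, and $\ell=\lceil\log(n/\delta)\rceil$. There is an explicit strongly $(a,\poly(n/\delta),\delta)$-reconstructive function $\Base\colon\bits^n\times\bits^d\to\bits^\mu$ with
\[
d=O\left(\log\frac{2n}\mu\cdot\frac{\ell^2}{\log\rho}\right),\qquad a\le9\mu+O(\rho\ell^2+\ell^3),
\]
whose reconstruction runs in time $\poly(n/\delta)$.
\end{lemma}

\begin{proof}
Put $h=\lceil\log(n/\mu)\rceil+1$ and $\eta=\delta/(8h)$. Let $\F$ be the field of size $2^\kappa$, where $\kappa=\lceil\log(2/\eta)\rceil=O(\ell)$.

\paragraph{Construction.}
Pad $x$ with zeros to a vector $w_1$ of $2^{h-1}\lceil\mu/\kappa\rceil$ field elements. Given $\alpha_1,\dots,\alpha_{h-1}\in\F$, define
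\[
w_{j+1}=w_j^{\mathrm{left}}+\alpha_jw_j^{\mathrm{right}},
\]
where the superscripts denote the two halves of $w_j$. The vector $w_h$ has at most $\mu+\kappa$ bits. We use two instances of Lemma~\ref{lem:tre}, both with error $\eta$.
\begin{itemize}
\item $\Out$ has design parameter $2$ and output length $\mu$. It is applied to the $w_j$, padded to a common length. Its seed length is $e=O(\ell^2)$, and its reconstruction costs $3\mu+O(\ell^2)$.
\item $\Gen$ has design parameter $\rho$ and output length $e$. It is applied to $x$. Its seed length is $O(\ell^2/\log\rho)$, and its reconstruction costs $O(\rho\ell^2)$.
\end{itemize}
The seed is $\omega=(\alpha_1,\dots,\alpha_{h-1},y_1,\dots,y_h)$, and
\[
\Base(x,\omega)=\bigoplus_{j=1}^h\Out\big(w_j,\Gen(x,y_j)\big).
\]
The seed length is as claimed. In particular, it is $O(\ell^3)$.

\paragraph{Hybrids.}
Fix $x$ and a test $T$ whose advantage against $(\omega,\Base(x,\omega))$ is at least $\delta$ in absolute value. Let $\sigma_1,\dots,\sigma_h$ be independent uniform $e$-bit strings. For $0\le j\le h$, put
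\[
Z_j=\bigoplus_{i\le j}\Out(w_i,\Gen(x,y_i))\oplus\bigoplus_{i>j}\Out(w_i,\sigma_i),
\qquad
F_j=1_T(\omega,Z_j)-\Pr_{z}[(\omega,z)\in T],
\]
where $z$ is uniform. Then $|F_j|\le1$ and $|\E F_h|\ge\delta$.

\begin{claim}\label{clm:recover}
Let $j<h$. Fix some of the variables, including $\alpha_1,\dots,\alpha_j$ but not $\sigma_{j+1}$. If $|\E F_j|\ge\eta$ under this fixing, then $w_{j+1}$ can be recovered at cost $4\mu+O(\ell^3)$.
\end{claim}

\begin{proof}
By averaging, fix all remaining variables except $\sigma_{j+1}$ while keeping $|\E F_j|\ge\eta$. Now $Z_j=v\oplus\Out(w_{j+1},\sigma_{j+1})$ for a fixed $v\in\bits^\mu$. The test $\{z:(\omega,v\oplus z)\in T\}$ has advantage $\E F_j$ against $\Out(w_{j+1},U_e)$. Guess $\omega$ and $v$, and run the reconstruction of $\Out$.
\end{proof}

If $|\E F_0|\ge\delta/2$, the claim recovers $w_1$ and hence $x$. Otherwise, some $j\ge1$ satisfies
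\begin{equation}\label{eq:gap}
|\E F_j-\E F_{j-1}|\ge4\eta .
\end{equation}
Fix $\alpha_1,\dots,\alpha_{j-1}$ so that~\eqref{eq:gap} still holds. This determines $w_j$.

\paragraph{Recovering $w_j$.}
If $j=h$, guess $w_j$. If $|\E F_{j-1}|\ge2\eta$, apply Claim~\ref{clm:recover} with index $j-1$.

In the remaining case, $j<h$ and $|\E F_j|\ge2\eta$. Then $|\E[F_j\mid\alpha_j]|\ge\eta$ for at least an $\eta$ fraction of the values of $\alpha_j$, and so for at least two values. Guess two such values and apply the claim to each. This gives $w_j^{\mathrm{left}}+\alpha_jw_j^{\mathrm{right}}$ at two distinct points, which determines $w_j$. In every case the cost is at most $8\mu+O(\ell^3)$.

\paragraph{Recovering $x$.}
Fix all remaining variables except $y_j$ and $\sigma_j$, preserving~\eqref{eq:gap}. For some fixed $v\in\bits^\mu$, we now have
\[
Z_j=v\oplus\Out(w_j,\Gen(x,y_j)),\qquad Z_{j-1}=v\oplus\Out(w_j,\sigma_j).
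\]
So the test
\[
\{(y_j,\sigma):(\omega,v\oplus\Out(w_j,\sigma))\in T\}
\]
has advantage $\E F_j-\E F_{j-1}$ against $(y_j,\Gen(x,y_j))$. Since we know $w_j$, we can evaluate this test after guessing $v$ and the fixed part of $\omega$. The reconstruction of $\Gen$ then recovers $x$.

The algorithm also guesses $j$ and which case applies. Its total cost is $9\mu+O(\rho\ell^2+\ell^3)$, and it runs at most three reconstructions from Lemma~\ref{lem:tre}.
\end{proof}

\subsection{Reducing the Overhead}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Divide the output into blocks as follows. Let $r_i$ be the number of bits remaining before block $i$, so that $r_1=m$. If $r_i>L/18$, give block $i$ length $\mu_i=\lfloor r_i/9\rfloor$. Otherwise put $\mu_i=r_i$ and stop. There are $b=O(\log(2m/L))$ blocks, each of length $\Omega(L)$, and
\begin{equation}\label{eq:budget}
(m-r_i)+9\mu_i\le m+L/2\qquad\text{for all }i .
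\end{equation}
Produce block $i$ by Lemma~\ref{lem:base}, with an independent seed, $\rho=\sqrt L$, and $\delta=\eps/(2b)$. Here $\ell=O(\log(n/\eps))$. The total seed length is as claimed, and in particular it is $O(\ell^4)$.

Suppose a test, which may see the seed, has advantage at least $\eps$ in absolute value. Consider the hybrids in which the first $i$ blocks are real and the rest are uniform. For some $i$, the acceptance probabilities of hybrids $i-1$ and $i$ differ by at least $2\delta$. Fix the seeds of all other blocks while preserving this gap. The first $i-1$ blocks are then a fixed string of length $m-r_i$.

The reconstruction guesses $i$, these seeds, and this string. It chooses the blocks after $i$ uniformly at random. With probability at least $\delta$ over this last choice, the resulting test has advantage at least $\delta$ in absolute value against block $i$ and its seed. It then runs the reconstruction of Lemma~\ref{lem:base}. By~\eqref{eq:budget}, the total cost is at most
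\[
m+L/2+O\big(\sqrt L\,\ell^2+\ell^4\big),
\]
which is at most $m+L$ when $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
For the upper bound, take $L=\gamma m$ in Theorem~\ref{thm:upper}, and note that $\log L=\Theta(\log n)$. The lower bound is immediate if $d\ge\gamma m$. Otherwise $\lambda=O(\gamma m)$ in Theorem~\ref{thm:lower}, so $t\ge\frac17\log(1/\gamma)-O(1)$. For small enough $\gamma_0$, we get $t\ge8$ and $d>t\log(1/\eps)=\Omega(\log(1/\gamma)\log n)$.
\end{proof}

\end{document}
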